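\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcounter{num}[section]
\renewcommand{\thenum}{\thesection.\arabic{num}}
\newcommand{\head}[1]{\par\medskip\noindent\refstepcounter{num}%
\textbf{\thenum.}\ \underline{\textbf{#1}}\ }

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Integrating Jacobi structures by parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Crainic and Zhu on the
integration of Jacobi manifolds by contact groupoids. The contact form
is obtained by parallel transport along the source fibers, for a flat
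connection given by Lie derivatives. Multiplicativity and
non-degeneracy then have to be checked only at the units. No
integration theorem for Poisson structures, multiplicative forms or
Spencer operators is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To integrate a bracket is to find a global object from which the
bracket is recovered by differentiation: a Lie group for a Lie algebra,
a symplectic groupoid for a Poisson manifold \cite{W,CDW}. For the
Jacobi brackets of Kirillov \cite{K} and Lichnerowicz \cite{L} the
global objects are contact groupoids \cite{KSB,D}, and the basic
existence theorem is due to Crainic and Zhu \cite{CZ}. This paper gives
an elementary proof of their theorem.

\begin{defi}
A Jacobi manifold is a manifold $M$ with a bivector field $\Lambda$ and
a vector field $R$ for which
\[ \{f,k\}=\Lambda(df,dk)+fR(k)-kR(f) \]
is a Lie bracket on $C^\infty(M)$.\footnote{The bracket displayed in
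the introduction of \cite{CZ} has the opposite sign in the terms
containing $R$. Our sign is the one that matches the algebroid and the
poissonization of \cite{CZ}, which we use unchanged.} A Jacobi map is a
smooth map whose pull-back preserves brackets.
\end{defi}

Poisson manifolds are the case $R=0$. A contact form $\theta$ also
defines a Jacobi structure: each function $F$ equals $\theta(Z_F)$ for
a unique vector field $Z_F$ preserving $\ker\theta$, and
$\{F,H\}=\theta([Z_F,Z_H])$. Every Jacobi manifold has a
\emph{poissonization}, the manifold $M\times\R$ with the Poisson
bivector $e^{-s}(\Lambda+\partial_s\wedge R)$. Its bracket satisfies
\begin{equation}\label{pois}
\{e^sf,e^sk\}=e^s\{f,k\},\qquad f,k\in C^\infty(M).
\end{equation}

We follow the notation of \cite{CZ}. A groupoid $\Sigma$ over $M$ has
source $\alpha$, target $\beta$, and multiplication $m(g,h)=gh$, defined
on $\Sigma_2=\{(g,h):\alpha(g)=\beta(h)\}$. We identify $M$ with the set
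of units. In a Lie groupoid the base and the $\alpha$-fibers are
Hausdorff, but $\Sigma$ need not be. Its Lie algebroid is
$\ker d\alpha|_M$, with the bracket of right-invariant vector fields. A
Lie algebroid $B$ that arises in this way is called \emph{integrable}.
Integrable or not, $B$ has a topological \emph{monodromy groupoid}
$G(B)$ \cite{CF1}, recalled in subsection \ref{mon}.

\begin{defi}
The Lie algebroid of a Jacobi manifold \cite{KSB} is $A=T^*M\oplus\R$,
with the anchor and the bracket determined by
\begin{equation}\label{alg}
\rho(\omega,\lambda)=\Lambda(\omega,\cdot)+\lambda R,\qquad
[jf,jk]=j\{f,k\},\quad\text{where } jf=(df,f).
\end{equation}
We put $\Sigma_c(M)=G(A)$ and call $M$ integrable if $A$ is.
\end{defi}

Similarly, a Poisson manifold $P$ has the algebroid $T^*P$, with
$[du,dv]=d\{u,v\}$ and contraction with the bivector as anchor. We put
$\Sigma_s(P)=G(T^*P)$ and call $P$ integrable, as a Poisson manifold, if
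$T^*P$ is.

A function $r$ on a groupoid $\Sigma$ is \emph{multiplicative} if
$r(gh)=r(g)+r(h)$. It then defines a groupoid $\Sigma\times_r\R$ over
$M\times\R$, in which $(g,s)$ is an arrow from $(\alpha(g),s)$ to
$(\beta(g),s-r(g))$, and $(g,s-r(h))(h,s)=(gh,s)$.

\begin{defi}
A contact groupoid is a Lie groupoid $\Sigma$ with a smooth
multiplicative function $r$ and a contact form $\theta$ such that, on
$\Sigma_2$,
\begin{equation}\label{mult}
m^*\theta=pr_2^*(e^{-r})\,pr_1^*\theta+pr_2^*\theta .
\end{equation}
It is a contact groupoid of the Jacobi manifold $M$ if
$\alpha:\Sigma\to M$ is a Jacobi map.
\end{defi}

The result to be proved is Main theorem 1 of \cite{CZ}.

\begin{maintheorem}[Crainic--Zhu]
Let $M$ be a Jacobi manifold.
\begin{enumerate}
\item[(i)] The topological groupoids $\Sigma_s(M\times\R)$ and
$\Sigma_c(M)\times_r\R$ are isomorphic, where $r$ is obtained by
integrating $R$. Integrability of $M$ is equivalent to integrability of
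the Poisson manifold $M\times\R$.
\item[(ii)] Integrability of $M$ is also equivalent to smoothness of
$\Sigma_c(M)$. When it holds, $\Sigma_c(M)$ is in a natural way a
contact groupoid of $M$.
\end{enumerate}
\end{maintheorem}

The difficulty lies in producing the contact form. In \cite{CZ} it is
extracted from the symplectic form of $\Sigma_s(M\times\R)$. That form
in turn comes from the integration of Lie bialgebroids \cite{MX} or from
symplectic reduction in infinite dimensions \cite{CaFe,CF2}. The later
treatments \cite{BGG,VW} also pass through the poissonization. The
closest earlier work is that of Crainic and Salazar \cite{CS}, who avoid
the poissonization and allow brackets on arbitrary line bundles. They
obtain the form from the general integration theorem for Spencer
operators of \cite{CSS}. Another way to integrate multiplicative forms
is to regard them as cocycles on tangent groupoids \cite{BC}; it leads
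to explicit formulas near the units \cite{CMS}.

Our proof needs none of these theorems. Let $X_f$ be the right-invariant
vector field of $jf$, and look for a form $\theta$ with
$\Lie_{X_f}\theta=0$ for all $f$. On the whole cotangent bundle of
$\Sigma_c(M)$, the operator $\Lie_{X_f}$ involves second derivatives of
$f$. On a natural subbundle it does not, and there it is a connection
along the $\alpha$-fibers. This connection is flat because
$f\mapsto X_f$ preserves brackets. Since the fibers are simply
connected, $\theta$ can be prescribed at the units and extended by
parallel transport. Both (\ref{mult}) and the contact condition concern
the zeros of an invariant form, so they too are decided at the units.

Several ingredients are borrowed. On a given contact groupoid the $X_f$
are known to be contact vector fields \cite{KSB,D,CS}; here this
property is turned into a construction. The connection is modelled on
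Bott's connection for a foliation \cite{B}. Solving an equation along
simply connected source fibers is the mechanism of Lie's second theorem
\cite{MX,MM}. Spreading non-degeneracy and identities from the units
along right-invariant flows is done in \cite{MX,BCWZ}. For part (i) we
lift paths as in \cite{CZ}, but replace the argument with exponential
maps by restriction to a level set.

Beyond basic differential geometry and topology, the proof quotes only
the general properties of $G(B)$ listed in subsection \ref{mon}. They
include the first sentence of (ii), which holds for every Lie algebroid
and which \cite{CZ} also takes from \cite{CF1}. We do not discuss the
further theorems of \cite{CZ}, on Poisson manifolds and prequantization.

Section \ref{sec2} proves part (i) and Section \ref{sec3} proves part
(ii). Together they also give the more precise statement
\cite[Theorem 1]{CZ}. The last section contains examples.

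\section{Poissonization and monodromy groupoids}\label{sec2}

\head{The main result of the section.}
We regard $R$ also as the section of $A^*$ given by
$R(\omega,\lambda)=\omega(R)$, so that $R(jf)=R(f)$.

\begin{theorem}\label{thm1}
Let $M$ be a Jacobi manifold.
\begin{enumerate}
\item[(i)] The formula $r([a])=\int_0^1R(a(t))\,dt$ defines a continuous
multiplicative function on $\Sigma_c(M)$.
\item[(ii)] $\Sigma_s(M\times\R)\cong\Sigma_c(M)\times_r\R$ as
topological groupoids.
\item[(iii)] $\Sigma_c(M)$ is smooth if and only if
$\Sigma_s(M\times\R)$ is. In that case $r$ and the isomorphism are
smooth, $X_f(r)=\beta^*R(f)$, and the right-invariant vector field of
$d(e^sf)$ is $(X_f,0)$.
\end{enumerate}
\end{theorem}

\head{Monodromy groupoids.}\label{mon}
Let $B$ be a Lie algebroid and $I=[0,1]$. The following is taken from
\cite[Sections 1, 2 and 4]{CF1}.

(a) A \emph{$B$-path} is a $C^1$ map $a:I\to B$ such that
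$a\,dt:TI\to B$ is a morphism of Lie algebroids. A \emph{homotopy} from
$a(0,\cdot)$ to $a(1,\cdot)$ is a morphism
\[ a(\epsilon,t)\,dt+b(\epsilon,t)\,d\epsilon:\ T(I\times I)\to B,
\qquad b(\epsilon,0)=b(\epsilon,1)=0, \]
with $a$ of class $C^2$ in $\epsilon$. The $B$-paths form a Banach
manifold $P(B)$, and $G(B)$ is its quotient by homotopy, with the
quotient topology. Source and target are the end points of the base
path. Multiplication is concatenation, after reparametrization.

(b) One calls $G(B)$ \emph{smooth} if it has a manifold structure for
which the projection $P(B)\to G(B)$ is a submersion. There is at most
one such structure, and it exists if and only if $B$ is integrable. Then
$G(B)$ is a Lie groupoid with algebroid $B$, and its $\alpha$-fibers are
connected and simply connected. The $B$-paths $a$ correspond to the
$C^2$ paths $g$ in $\alpha$-fibers that start at a unit: $g(t)$ is the
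class of the initial segment $u\mapsto ta(tu)$, and $\dot g(t)$ is the
right translate of $a(t)$.

\head{Lifting morphisms.}
Let $\tilde A=T^*(M\times\R)$, and define the fiberwise isomorphism
\[ p:\tilde A\to A,\qquad
p\big(e^s(\omega+\lambda\,ds)\big)=(\omega,\lambda). \]
Contraction with the Poisson bivector shows that the anchor of
$\tilde A$ is
\begin{equation}\label{anchor}
\xi\mapsto\rho(p\xi)-R(p\xi)\,\partial_s .
\end{equation}
The sections $d(e^sf)$ span $\tilde A$ and project to $jf$. By
(\ref{pois}) and (\ref{alg}), their brackets project to the brackets of
the $jf$. Hence $p$ is a morphism of Lie algebroids. Formula
(\ref{anchor}) says that $d_{\tilde A}s=-p^*R$, where $d_{\tilde A}$ is
the algebroid differential. Applying $d_{\tilde A}$ again gives
$d_AR=0$.

\begin{lemma}\label{lift}
Let $N$ be $I$ or $I\times I$. Given a morphism $\phi:TN\to A$ and
$s_0\in\R$, there is a unique morphism $\tilde\phi:TN\to\tilde A$ with
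$p\circ\tilde\phi=\phi$ whose $s$-coordinate $\sigma:N\to\R$ equals
$s_0$ at the origin. It satisfies $d\sigma=-\phi^*R$.
\end{lemma}

\begin{proof}
A bundle map $\tilde\phi$ lifting $\phi$ is determined by $\sigma$,
which can be any function. It is a morphism when $\tilde\phi^*$ commutes
with the differentials, and it suffices to test this on the coordinate
$s$ and on functions and 1-forms pulled back by $p$. On the latter it
holds because $p$ and $\phi$ are morphisms. On $s$ it reads
$d\sigma=-\phi^*R$. The form $\phi^*R$ is closed, so this equation has a
unique solution with the given initial value.
\end{proof}

\head{Proof of Theorem \ref{thm1}.}
For $N=I$ the lemma gives a bijection $P(A)\times\R\to P(\tilde A)$. It
is a diffeomorphism, as one sees from its formula: the lift of
$a=(\omega,\lambda)$ starting at level $s_0$ is
\[ \tilde a=e^{\sigma}(\omega+\lambda\,ds),\qquad
\sigma(t)=s_0-\int_0^tR(a(u))\,du . \]
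For $N=I\times I$, the morphism $\phi$ is a homotopy if and only if
$\tilde\phi$ is, and then $\sigma$ is constant on each of the sides
$t=0$ and $t=1$. Therefore $\int_0^1R(a)\,dt=\sigma(0)-\sigma(1)$
depends only on $[a]$. Also, two lifted paths are homotopic exactly when
they start at the same level and their projections are homotopic.

We obtain a bijection $\Sigma_c(M)\times\R\to\Sigma_s(M\times\R)$. The
lift of $a$ starting at level $s_0$ ends at level $s_0-r([a])$, and
lifting commutes with reparametrization and concatenation. So $r$ is
multiplicative, and the bijection is a groupoid isomorphism from
$\Sigma_c(M)\times_r\R$. Under our identifications the projection onto
$\Sigma_s(M\times\R)$ is $q\times\id$, where $q:P(A)\to\Sigma_c(M)$ is
the projection. Since $\R$ is locally compact, $q\times\id$ is a
quotient map for the product topology. Thus the bijection is a
homeomorphism. As $r\circ q$ is smooth, $r$ is continuous. This proves
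(i) and (ii).

If $q$ is a submersion, so is $q\times\id$. Conversely, suppose that
$\Sigma_s(M\times\R)$ is smooth. The $s$-coordinate of the source is a
submersion to $\R$, so its zero set $\Sigma_c(M)\times\{0\}$ is a
submanifold. The map $q$ is the restriction of the submersion
$q\times\id$ over this submanifold, and so it is a submersion. In this
situation $r$ is smooth, and the isomorphism is a diffeomorphism by the
uniqueness in (b).

Finally, let $g(t)$ correspond to $a$ as in (b). Then
$r(g(t))=\int_0^tR(a)\,du$, and $(g(t),s_0)$ corresponds to $\tilde a$.
Differentiating at $t=0$, we find that $dr=R$ on $A$, and that
$\xi\in\tilde A$ is the tangent vector $(p\xi,0)$. Right translation
gives the last two assertions. \qed

\medskip
Together with (b), this proves part (i) of the Main theorem.

\section{The contact form}\label{sec3}

\head{The main result of the section.}
Let $M$ be integrable, of dimension $n$, and write $\Sigma=\Sigma_c(M)$.
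The vector $X_f(g)$ is the right translate of $jf(\beta(g))$, so every
vector in $\ker d\alpha$ is a value of some $X_f$. By (\ref{alg}) and
Theorem \ref{thm1},
\begin{equation}\label{rules}
\begin{gathered}
{}[X_f,X_k]=X_{\{f,k\}},\qquad X_f(r)=\beta^*R(f),\\
X_f(\beta^*k)=\beta^*\big(\{f,k\}+R(f)k\big).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm2}
There is a unique 1-form $\theta$ on $\Sigma$ whose pull-back to $M$ is
zero and which satisfies
\begin{equation}\label{theta}
\Lie_{X_f}\theta=0,\qquad \theta(X_f)=-e^{-r}\beta^*f
\qquad\text{for all } f\in C^\infty(M).
\end{equation}
With this form, $(\Sigma,\theta,r)$ is a contact groupoid of $M$.
\end{theorem}

This gives the rest of the Main theorem. The structure is natural, since
its characterization involves no choices.

\head{Two standard lemmas.}
We include the proofs, to make clear that they do not require the total
space to be Hausdorff.

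\begin{lemma}\label{zero}
Consider a submersion with connected fibers, and a family of vector
fields tangent to the fibers and spanning their tangent spaces. Let
$\eta$ be a differential form on the total space which is invariant,
meaning that $\Lie_X\eta=0$ for all $X$ in the family. If $\eta$ is zero
at one point of a fiber, it is zero at all points of that fiber.
\end{lemma}

\begin{proof}
The local flows of the family preserve $\eta$. By composing them one
reaches, from any point, a neighborhood of that point in its fiber. So
both the zero set of $\eta$ and its complement meet each fiber in an
open set.
\end{proof}

\begin{lemma}\label{transport}
Let $E$ be a vector bundle over $\Sigma$ with a flat connection along
the $\alpha$-fibers. Every smooth section of $E|_M$ extends to a smooth
section of $E$ that is parallel along these fibers.
\end{lemma}

\begin{proof}
Each fiber is connected and simply connected and contains one unit, so
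parallel transport defines an extension $\eta$. To see that it is
smooth, take a chart $U\times D$, with $D$ a ball, in which $\alpha$ is
the projection to $U$. Suppose that $\eta$ is smooth along a local
section $x\mapsto(x,y(x))$ defined near $x_0$. The value $\eta(x,y)$ is
found by solving a linear ODE along the segment from $y(x)$ to $y$, and
this ODE depends smoothly on $(x,y)$. Hence $\eta$ is smooth near all of
$\{x_0\}\times D$. It follows that the points near which $\eta$ is
smooth form an open and closed subset of each fiber, and that this
subset contains the unit.
\end{proof}

\head{The flat connection.}
Let $E\subset T^*\Sigma$ be the annihilator of the right translates of
$T^*M\subset A$. These translates are spanned by the fields
$X_f-(\beta^*f)X_1$. So a 1-form $\eta$ is a section of $E$ if and only
if there is a function $c$, necessarily $c=\eta(X_1)$, such that
\[ \eta(X_f)=c\,\beta^*f\qquad\text{for all } f. \]

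\begin{proposition}\label{conn}
The bundle $E$ has a flat connection $\nabla$ along the $\alpha$-fibers
with $\nabla_{X_f}=\Lie_{X_f}$ for all $f$.
\end{proposition}

\begin{proof}
Let $\eta$ be a local section of $E$. By (\ref{rules}),
\begin{equation}\label{c}
(\Lie_{X_f}\eta)(X_k)=X_f(c\,\beta^*k)-c\,\beta^*\{f,k\}
=\big(X_f(c)+c\,\beta^*R(f)\big)\,\beta^*k ,
\end{equation}
so $\Lie_{X_f}\eta$ is again a section of $E$. Cartan's formula gives
\[ \Lie_{X_f}\eta=i_{X_f}d\eta+(\beta^*f)\,dc+c\,\beta^*df . \]
At a point $g$, the right hand side depends on $f$ only through
$jf(\beta(g))$, that is, through the vector $X_f(g)$. The dependence is
linear, and smooth in $g$. Hence
$\nabla_{X_f(g)}\eta=(\Lie_{X_f}\eta)_g$ is well defined, and it
inherits the Leibniz rule from the Lie derivative. The curvature of
$\nabla$ is a tensor, and it vanishes on the $X_f$ because
$[\Lie_{X_f},\Lie_{X_k}]=\Lie_{X_{\{f,k\}}}$.
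\end{proof}

\head{Proof of Theorem \ref{thm2}.}
\emph{Existence and uniqueness.} Along the units we have
$T\Sigma=TM\oplus T^*M\oplus\R$, and the conditions of the theorem force
\begin{equation}\label{unit}
\theta(v,\omega,\lambda)=-\lambda .
\end{equation}
So uniqueness follows from Lemma \ref{zero}. Formula (\ref{unit})
defines a section of $E|_M$. Let $\theta$ be its parallel extension,
given by Lemma \ref{transport}. Then $\Lie_{X_f}\theta=0$, and
$\theta(X_f)=c\,\beta^*f$ for some function $c$. By (\ref{c}) and
(\ref{rules}), every $X_f$ annihilates $e^rc$. This function equals $-1$
at the units, hence everywhere. This proves (\ref{theta}).

\smallskip
\emph{Multiplicativity.} Consider on $\Sigma_2$ the form
\[ \delta=m^*\theta-pr_2^*(e^{-r})\,pr_1^*\theta-pr_2^*\theta . \]
The fibers of $pr_2$ are copies of $\alpha$-fibers, and their tangent
spaces are spanned by the vector fields $(X_f,0)$. Such a field projects
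to $X_f$ under $m$ and under $pr_1$, and to $0$ under $pr_2$. Hence it
preserves each of the three terms of $\delta$, and at $(g,h)$
\[ \delta(X_f,0)=-\big(e^{-r(gh)}-e^{-r(h)}e^{-r(g)}\big)f(\beta(g))=0. \]
The pull-back of $\delta$ by the section $h\mapsto(1_{\beta(h)},h)$ of
$pr_2$ is $\theta-0-\theta=0$. So $\delta$ is zero at the points of this
section, and $\delta=0$ by Lemma \ref{zero}.

\smallskip
\emph{The contact condition.} The form $\theta\wedge(d\theta)^n$ is
invariant and $\dim\Sigma=2n+1$. By Lemma \ref{zero}, it suffices to
show that $d\theta$ is non-degenerate on $\ker\theta$ at each unit $x$.
There $\ker\theta=T_xM\oplus T_x^*M$, by (\ref{unit}). The form
$d\theta$ vanishes on $T_xM$, since $\theta$ pulls back to zero on $M$.
By (\ref{theta}) and Cartan's formula,
$i_{X_f}d\theta=d(e^{-r}\beta^*f)$, and this pulls back to $df$ on $M$.
Taking $f$ with $f(x)=0$, we get $d\theta(\omega,v)=\omega(v)$ for
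$\omega\in T^*_xM$ and $v\in T_xM$. In dual bases the matrix of
$d\theta$ on $\ker\theta$ is therefore
\[ \begin{pmatrix}0&-\id\\ \id&*\end{pmatrix}, \]
which is invertible.

\smallskip
\emph{The source is a Jacobi map.} Let $\iota$ be the inversion. Pulling
back (\ref{mult}) by $h\mapsto(h^{-1},h)$ gives
$\iota^*\theta=-e^r\theta$. So the fields $Y_f=\iota_*X_f$ preserve
$\ker\theta$, and (\ref{theta}) gives $\theta(Y_f)=\alpha^*f$. Hence
\[ \{\alpha^*f,\alpha^*k\}=\theta([Y_f,Y_k])=\theta(Y_{\{f,k\}})
=\alpha^*\{f,k\}. \]
This completes the proof of Theorem \ref{thm2}, and of the Main theorem.
\qed

\head{Compatibility with poissonization.}
The symplectic form of $\Sigma_s(M\times\R)$, which is the starting
point in \cite{CZ}, now comes out as a consequence. Recall that the
symplectic groupoid $\Sigma_s(P)$ of an integrable Poisson manifold is
related to its algebroid $T^*P$ by
\begin{equation}\label{IM}
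i_{\vec\xi}\,\Omega=\beta^*\xi\qquad\text{for all }\xi\in\Omega^1(P),
\end{equation}
where $\vec\xi$ is the right-invariant vector field of $\xi$
\cite{CDW,BCWZ}. Here Hamiltonian vector fields are defined by
$i_{V_u}\Omega=-du$, and the source is a Poisson map. A 2-form $\Omega$
is multiplicative if $m^*\Omega=pr_1^*\Omega+pr_2^*\Omega$.

\begin{corollary}
Under the isomorphism of Theorem \ref{thm1}, $\Omega=d(e^s\theta)$ is
the unique multiplicative symplectic form on $\Sigma_s(M\times\R)$ that
satisfies (\ref{IM}). Thus the symplectification of $\Sigma_c(M)$ is the
symplectic groupoid of the poissonization of $M$.
\end{corollary}

\begin{proof}
The form $\Omega$ is symplectic because $\theta$ is contact. Multiplying
(\ref{mult}) by $e^s$ shows that $e^s\theta$ is multiplicative on
$\Sigma\times_r\R$, and hence so is $\Omega$. By (\ref{theta}),
\[ i_{(X_f,0)}\Omega=d(e^{s-r}\beta^*f). \]
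This is (\ref{IM}) for $\xi=d(e^sf)$, and these forms span
$T^*(M\times\R)$. The difference of two forms as in the statement is
closed and annihilated by $\ker d\alpha$, so it is invariant. Being
multiplicative, it pulls back to zero on the units. It is therefore zero
at the units, and zero everywhere by Lemma \ref{zero}.
\end{proof}

\section{Special cases and examples}

In each example the contact form is recognized from the uniqueness in
Theorem \ref{thm2}.

\begin{ex}[\underline{Poisson manifolds}]
If $R=0$ and $A$ is integrable, then $r=0$ and $\theta$ is
multiplicative in the ordinary sense. Taking $f=1$ in (\ref{theta})
shows that $-X_1$ is its Reeb vector field. If also $\Lambda=0$, then
$\Sigma$ is $T^*M\oplus\R$ with fiberwise addition, and $X_f$ generates
translation by $(df,f)$. In the usual coordinates $(x^i,p_i,z)$ we find
$\theta=\sum_ip_i\,dx^i-dz$.
\end{ex}

\begin{ex}[\underline{Contact manifolds}]
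Let $(M,\theta_0)$ be a connected, simply connected contact manifold.
Then $\rho(jf)=Z_f$ and $\Lie_{Z_f}\theta_0=R(f)\theta_0$, and
$(\rho,R):A\to TM\oplus\R$ is an isomorphism. So $\Sigma$ is the product
of the pair groupoid $M\times M$ with the group $\R$, and $r$ is the
projection to $\R$. The form
\[ \theta=\alpha^*\theta_0-e^{-r}\beta^*\theta_0 \]
pulls back to zero on $M$ and satisfies (\ref{theta}). It is therefore
the contact form of $\Sigma$.
\end{ex}

\begin{ex}[\underline{Conformal changes}]
A nowhere vanishing function $\tau$ on $M$ defines the new Jacobi
bracket $\tau^{-1}\{\tau f,\tau k\}$. The map $jf\mapsto j(\tau f)$
identifies its algebroid with $A$. In the integrable case the groupoid
is thus the same, with $X_{\tau f}$ in the role of $X_f$. The form
$\theta/\alpha^*\tau$ is invariant and satisfies (\ref{unit}) for the
new bracket, so it is the new contact form. Evaluating it on $X_\tau$
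shows that the new multiplicative function is
$r+\log(\alpha^*\tau/\beta^*\tau)$.
\end{ex}

\end{document}
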